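# Plug-and-play global synchronization of AC networks with dynamic lines: a sharp angle budget

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an explicit local controller that drives an AC network to a prescribed power flow from almost every initial state, without communication or a common clock. The network may have any size and topology, dynamic lines of any strength and with different R/X ratios, dynamic loads, and buses without control. Each source is tuned from its own data alone, given one structural hypothesis: a scalar inequality between angles. We prove that this inequality is sharp for linear synchronizing protocols of any order. Earlier almost global results for dispatchable control with line dynamics required identical R/X ratios, a lower bound on algebraic connectivity, and gains computed from the whole network.

## 1. The problem and previous results

Xiang, Li and Hill [1] study agents coupled through strictly passive dynamic edges, motivated by AC sources joined by inductive lines. They prove synchronization and current tracking when a common gain lies below an unknown, network-dependent threshold. They ask for a bound on that threshold and for the removal of common parameters. In their synchronization result the final amplitude depends on the initial state. Their tracking result needs reference waveforms on a shared time base.

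The underlying question is this:

> Can sources that know only their own power and voltage set-points reach the dispatched power flow, from almost any initial state, through an unknown dynamic network?

The strongest results I know concern dispatchable virtual oscillator control (dVOC), introduced by Colombino, Groß, Brouillon and Dörfler [2].

**Dynamic lines.** Groß et al. [3, Theorem 2] prove almost global asymptotic stability when all lines have the same ratio $\rho=\ell/r$, the voltage angles have spread $\bar\theta\le\pi/2$, and, for some $c>0$ and all $k$,
$$\sum_l|y_{kl}|\Big|1-\frac{V_l}{V_k}\cos\theta_{kl}\Big|+\alpha<\frac{1+\cos\bar\theta}{2}\frac{V_{\min}^2}{V_{\max}^2}\lambda_2-c,\qquad \eta<\frac{c}{\rho\|\mathcal Y\|(c+5\|\mathcal K-\mathcal L\|)}.$$
Here $\alpha,\eta$ are the gains, $\lambda_2$ is the algebraic connectivity, and $\mathcal Y,\mathcal K,\mathcal L$ are network-wide matrices. On a uniform path with $N$ buses, the first condition forces the angle across every line to be $O(1/N)$. The second forces $\eta\to0$ as any one line becomes short. Subotić et al. [4] add filters and inner loops, again with network-dependent conditions.

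**Static lines.** He et al. [5, 6] treat non-uniform networks and non-nominal steady states under connectivity conditions. The decentralized large-signal condition of [7] needs a stiff grid and an eigenvalue of the network matrix.

**Network-independent results.** Passivity designs such as [8, 9] regulate to references in a common rotating frame. The certificates of [10, 11, 12] are small-signal. Classical virtual oscillator control [13] synchronizes globally but cannot be dispatched.

**What is new.** Theorem 1 answers the question affirmatively under an angle budget. It needs no uniform R/X ratio, no condition on $\lambda_2$, and no network-dependent gain. It also answers the two questions of [1] in the AC setting, since its gains are explicit and may differ between sources. Theorem 2 shows that no linear protocol can enlarge the budget. Theorem 3 gives exact frequency locking under small mismatches of frequencies and set-points.

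## 2. Model and results

### 2.1 The network

Balanced three-phase signals are written as complex numbers. We put $j=\sqrt{-1}$ and let $\omega_0>0$ be the nominal frequency.

The buses and *lines* form a finite connected graph. *Loads* join buses to ground. A *branch* is a line or a load. For a vector $u$ indexed by buses, put $\nabla_eu=u_k-u_l$ for a line $e=kl$, and $\nabla_eu=u_k$ for a load at $k$.

As in [1], each branch is strictly passive:
$$\dot w_e=\mathsf A_ew_e+\mathsf B_e\nabla_eu,\qquad i_e=\mathsf C_ew_e .$$
The matrices are real, and some $\mathsf P_e\succ0$ satisfies $\mathsf P_e\mathsf A_e+\mathsf A_e^T\mathsf P_e\prec0$ and $\mathsf P_e\mathsf B_e=\mathsf C_e^T\ne0$. Hence $\mathsf A_e$ is Hurwitz, $\mathsf C_e\mathsf B_e>0$, and the admittance $y_e(s)=\mathsf C_e(s-\mathsf A_e)^{-1}\mathsf B_e$ has positive real part for $\operatorname{Re}s\ge0$. Write
$$y_e^0=y_e(j\omega_0)=|y_e^0|e^{-j\kappa_e}.$$

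Fix $\tau>0$, $\beta\in(0,1]$ and an angle $\kappa_*$ such that every branch satisfies
$$\cos(\kappa_e-\kappa_*)\ge\beta,\qquad |y_e(j\omega_0+p)-y_e^0|\le\tau|p||y_e^0|\quad(\operatorname{Re}p\ge0,\ \tau|p|\le1).\tag{1}$$
Such constants always exist. **For all RL networks one can take $\tau=2/\omega_0$, $\beta=1/\sqrt2$ and $\kappa_*=\pi/4$.** Indeed, let $y_e(s)=1/(r_e+s\ell_e)$ with $r_e,\ell_e>0$, and let $s=j\omega_0+p$. Then $0<\kappa_e<\pi/2$ and
$$\frac{|y_e(s)-y_e^0|}{|y_e^0|}=\frac{|p|\ell_e}{|r_e+s\ell_e|}\le\frac{|p|}{|s|}\le\frac{2|p|}{\omega_0}.$$

Let $I_k$ be the net current from bus $k$ into the branches, so that $\sum_kI_k\phi_k=\sum_ei_e\nabla_e\phi$ for every vector $\phi$. A nonempty set $\mathcal S$ of buses carries *sources*, modelled as in the example of [1]:
$$C_k\dot u_k=\iota_k-I_k,\qquad C_k>0,$$
where $\iota_k$ is the control input.

At every other bus $I_k=0$. Differentiating these constraints gives a linear system for the voltages outside $\mathcal S$. Its matrix is a grounded Laplacian with weights $\mathsf C_e\mathsf B_e>0$, so it is invertible. The network is therefore an ordinary differential equation on the subspace where the constraints hold.

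### 2.2 The dispatch and the angle budget

A *dispatch* consists of phasors $U_k=V_ke^{j\theta_k}$ with $V_k>0$, and numbers $\sigma_k$ for $k\in\mathcal S$, that satisfy the power-flow equations
$$\sum_ey_e^0\,\nabla_eU\,\nabla_e\phi=\sum_{k\in\mathcal S}\sigma_kU_k\phi_k\qquad\text{for all }\phi.\tag{2}$$
Thus $\sigma_k=(P_k-jQ_k)/V_k^2$, where $P_k,Q_k$ are the power set-points.

Source $k$ receives $\sigma_k$, $V_k$, and a constant estimate $\hat\theta_k$ of its dispatched angle. Fix a nominal line angle $\kappa$ with $|\kappa|<\pi/2$, and bounds $K\ge0$ and $0\le E\le\Theta$. We assume
$$|\kappa_e-\kappa|\le K\ \text{ on lines},\qquad|\theta_k|\le\Theta\ \text{ at buses},\qquad|\theta_k-\hat\theta_k|\le E\ \text{ at sources}.\tag{3}$$
With no angle information, take $\hat\theta_k=0$ and $E=\Theta$. If the dispatcher supplies $\theta_k$ with the other set-points, then $E=0$. Neither case involves a clock.

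The **angle budget** is
$$\boxed{\,2\Theta+2E+K<\pi/2.\,}\tag{4}$$
For RL lines it allows the following voltage-angle spreads $2\Theta$.

| Lines | No angle information | Angle set-points given |
|---|---|---|
| Uniform R/X ($K=0$) | below $45^\circ$ | below $90^\circ$ |
| Arbitrary R/X ($\kappa=K=\pi/4$) | below $22.5^\circ$ | below $45^\circ$ |

The upper right entry includes every operating point covered by [3], except those with spread exactly $90^\circ$.

### 2.3 The controller

Put
$$\gamma=\min\{\tfrac\pi2-2\Theta-2E-K,\ \tfrac\pi2-|\kappa|\},\qquad\delta=\sin(\gamma/2)\le1/\sqrt2 .$$
Each source chooses any gains with
$$G_k\ge\frac3\delta\Big(|\sigma_k|+\frac{C_k}\tau\Big),\qquad0<\mu_k\le\frac{\beta\delta^2}{12\tau}.\tag{5}$$
For RL networks, $\mu_k\le\delta^2\omega_0/34$ suffices. Define
$$g_k=G_ke^{-j\kappa},\qquad m_k=\mu_ke^{2j\hat\theta_k},\qquad h(r)=\Big(\frac{1-r^2}{1+r^2}\Big)^n,\quad n\in\{1,3\}.$$
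The controller has states $\xi_k\in\mathbb C$ and $b_k>0$, and measures only $u_k$:
$$\begin{aligned}\iota_k&=(\sigma_k+j\omega_0C_k)u_k+g_k(\xi_k-u_k),\\ \dot\xi_k&=j\omega_0\xi_k+m_k(u_k-\xi_k)+\frac{h(|\xi_k|/V_k)}{b_k}\,\xi_k,\\ \dot b_k&=\lambda_k\,h(|\xi_k|/V_k)^2.\end{aligned}\tag{6}$$

This is an oscillator of dVOC type behind a virtual impedance $1/g_k$. Its amplitude feedback weakens while the amplitude error persists. The purpose of the adaptation is to eliminate the stable twisted states that occur in rings of phase oscillators [14].

### 2.4 Results

Let $X=((u_k,\xi_k)_{k\in\mathcal S},(w_e)_e)$. Let $X^\star$ be the state with $u_k=\xi_k=U_k$ and $w_e=(j\omega_0-\mathsf A_e)^{-1}\mathsf B_e\nabla_eU$. The target is the circle $\mathcal T=\{e^{j\phi}X^\star:\phi\in\mathbb R\}$.

**Theorem 1 (plug-and-play synchronization).** *Assume (1)–(5), and let the $\lambda_k>0$ be arbitrary. All solutions exist for $t\ge0$. For Lebesgue-almost every $(X(0),b(0))$, we have $\operatorname{dist}(X(t),\mathcal T)\to0$, and each $b_k$ has a finite limit. In particular*
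$$\dot u_k/u_k\to j\omega_0,\qquad|u_k|\to V_k,\qquad u_k/u_l\to U_k/U_l,$$
*and $u_k\bar I_k\to P_k+jQ_k$ at every source. If $n=3$, then $\mathcal T$ is also Lyapunov stable, uniformly over initial values $b_k(0)$ bounded away from zero.*

A *linear protocol* assigns to each local data set $(\sigma,V,\hat\theta)$ a finite-dimensional, complex-linear, time-invariant system with input $I_k$ and output $u_k$. It *synchronizes* a dispatched network if:

- $j\omega_0$ is an algebraically simple closed-loop eigenvalue, with an eigenvector whose bus voltages are $U$;
- all other eigenvalues have negative real part.

Without their amplitude terms, both dVOC and (6) are linear protocols.

**Theorem 2 (sharpness).** *Let $0<\kappa<\pi/2$ and $[\kappa-K,\kappa+K]\subset[0,\pi/2]$. If $2\Theta+2E+K<\pi/2$, some linear protocol synchronizes every dispatched RL network satisfying (3). If $2\Theta+2E+K>\pi/2$, none does, even on trees with no loads, a source at every bus, and all $V_k=1$.*

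**Theorem 3 (frequency locking under mismatch).** *Assume (1)–(5), $n=1$ and $\lambda_k=0$. There is a network-dependent $B$ with the following property. Fix $b_k\ge B$, and add a sufficiently small complex-linear term $A'X$ to the closed loop. Then there are a frequency $\omega$ and a state $\tilde X$ such that, for almost every $X(0)$,*
$$X(t)-e^{j(\omega t+\phi)}\tilde X\to0\quad\text{exponentially, for some }\phi\in\mathbb R.$$
*As $A'\to0$, $(\omega,\tilde X)\to(\omega_0,X^\star)$.*

The term $A'$ covers unequal nominal frequencies, inconsistent power set-points, and changed resistances and inductances.

## 3. The linear part

In Sections 3 and 4 we use the frame rotating at $\omega_0$. Without the amplitude term, the closed loop is $\dot X=AX$:
$$\begin{aligned}C_k\dot u_k&=\sigma_ku_k+g_k(\xi_k-u_k)-I_k,\\ \dot\xi_k&=m_k(u_k-\xi_k),\\ \dot w_e&=(\mathsf A_e-j\omega_0)w_e+\mathsf B_e\nabla_eu.\end{aligned}\tag{7}$$
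By (2), $AX^\star=0$. Let $B_k$ be the state with $\xi_k=U_k$ and all other entries zero. From now on, sums over $k$ run over sources.

**Proposition 4.** *Under (1)–(5), zero is an algebraically simple eigenvalue of $A$, and all other eigenvalues have negative real part. The linear functional $J$ with $JA=0$ and $J(X^\star)=1$ satisfies $\operatorname{Re}J(B_k)>0$ for every source $k$.*

Away from the nominal frequency, the proof uses passivity. Near it, we use a complex-bilinear version of the classical ground-state (Picone) identity, and a Caccioppoli-type estimate that bounds the effect of the unknown branch dynamics by the set-points. Sector arguments and frequency splitting are familiar from [10, 15].

### 3.1 A ground-state identity

**Lemma 5.** *Given bus voltages $u$, put $x_k=u_k/U_k$ and $\tilde u_k=U_k\bar x_k$. Then*
$$\sum_ey_e^0\nabla_eu\,\nabla_e\tilde u-\sum_k\sigma_kU_k^2|x_k|^2=\sum_{\text{lines }e=kl}y_e^0U_kU_l|x_k-x_l|^2.\tag{8}$$
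*For a load, $|\nabla_e\tilde u|=|\nabla_eu|$. For a line $e=kl$,*
$$|\nabla_e\tilde u|\le|\nabla_eu|+2\sqrt{V_kV_l}\,|x_k-x_l|.\tag{9}$$

*Proof.* Put $\phi_k=U_k|x_k|^2$. On a line, expansion gives
$$\nabla_eu\,\nabla_e\tilde u=U_kU_l|x_k-x_l|^2+\nabla_eU\,\nabla_e\phi.$$
On a load the same holds without the first term on the right. Multiply by $y_e^0$, sum, and apply (2). This proves (8).

The claim about loads is immediate. For (9), let $\alpha=\theta_k-\theta_l$ and $\psi=\arg x_k-\arg x_l$, with any choice of $\arg0$. Then $|\nabla_eu|$ and $|\nabla_e\tilde u|$ are the lengths of the two plane vectors
$$\Big(|u_k|-|u_l|,\ 2\sqrt{|u_ku_l|}\,\sin\tfrac{\alpha\pm\psi}2\Big).$$
These vectors differ by at most $4\sqrt{|u_ku_l|}\,|\sin(\psi/2)|$. Since $|x_k-x_l|\ge2\sqrt{|x_kx_l|}\,|\sin(\psi/2)|$, (9) follows. ∎

### 3.2 Location of the spectrum

Let $AX=pX$ with $\operatorname{Re}p\ge0$. Let $u$ be the bus voltages of $X$, and put $s=j\omega_0+p$.

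Since $|2\hat\theta_k|\le2\Theta+2E<\pi/2$, we have $\operatorname{Re}m_k>0$. So $u$ determines $X$ through
$$\xi_k=\frac{m_ku_k}{p+m_k},\qquad w_e=(s-\mathsf A_e)^{-1}\mathsf B_e\nabla_eu.$$
With $d_k=g_kp/(p+m_k)$, Kirchhoff's law becomes
$$\sum_ey_e(s)\nabla_eu\,\nabla_e\phi=\sum_k(\sigma_k-C_kp-d_k)u_k\phi_k\qquad\text{for all }\phi.\tag{10}$$

Put $\varrho=\tau|p|$, $\varrho_0=\beta\delta/4$ and $c_k=|\sigma_k|+C_k/\tau$. Conditions (5) give
$$c_k\le\delta G_k/3\le G_k/4,\qquad\tau\mu_k\le\delta\varrho_0/3.\tag{11}$$

**Case 1: $\varrho\ge\varrho_0$.** By (11), $|d_k-g_k|=G_k\mu_k/|p+m_k|\le\delta G_k/2$. Also $\operatorname{Re}g_k\ge G_k\sin\gamma\ge\delta G_k$. Hence
$$\operatorname{Re}(\sigma_k-C_kp-d_k)\le-\delta G_k/6<0.$$
Take real parts in (10) with $\phi=\bar u$. Since $\operatorname{Re}y_e(s)>0$, all $\nabla_eu$ and all source voltages vanish. Thus $u=0$ and $X=0$.

**Case 2: $\varrho<\varrho_0$.** With $x$ as in Lemma 5, define
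$$D=\sum_{\text{lines }e=kl}|y_e^0|V_kV_l|x_k-x_l|^2,\qquad W=\sum_e|y_e^0||\nabla_eu|^2,$$
$$M=\sum_k|d_k||u_k|^2,\qquad S=\sum_kc_k|u_k|^2.$$
Taking $\phi=\tilde u$ in (10) and using (8) gives
$$\sum_{\text{lines}}y_e^0U_kU_l|x_k-x_l|^2+\sum_kd_kU_k^2|x_k|^2=-\sum_e(y_e(s)-y_e^0)\nabla_eu\,\nabla_e\tilde u-p\sum_kC_kU_k^2|x_k|^2.\tag{12}$$

*The left side of (12) has modulus at least $\delta(D+M)$.* Suppose first that $\operatorname{Im}p\ge0$. Let $\Gamma$ be the sector of arguments
$$[-2\Theta-K,\ \pi/2+2E].$$
Its opening is at most $\pi-\gamma$, so it is convex. By (3) and (4), $e^{j\kappa}y_e^0U_kU_l\in\Gamma$ for every line. For $p\ne0$,
$$e^{j\kappa}d_kU_k^2=\frac{G_kV_k^2}{e^{-2j\theta_k}+(\mu_k/|p|)\,e^{-j(\arg p+2\theta_k-2\hat\theta_k)}}.$$
Since $E\le\Theta$, both terms of the denominator lie in the complex conjugate of $\Gamma$. So does their sum, and the quotient lies in $\Gamma$. For $p=0$ we have $d_k=0$.

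Thus, after multiplication by $e^{j\kappa}$, every term on the left of (12) lies in $\Gamma$. Projection onto the bisector of $\Gamma$ retains at least the fraction $\cos\frac{\pi-\gamma}2=\delta$ of each modulus. For $\operatorname{Im}p<0$, use the conjugate sector.

*The right side of (12).* By (1), (9) and Cauchy–Schwarz, its modulus is at most $\varrho(W+2\sqrt{WD}+S)$. Therefore
$$\delta(D+M)\le\varrho\,(2W+D+S).\tag{13}$$

*Bounding $W$ by local data.* By (1),
$$\operatorname{Re}(e^{j\kappa_*}y_e(s))\ge(\beta-\varrho)|y_e^0|\ge\tfrac34\beta|y_e^0|.$$
So (10) with $\phi=\bar u$, together with $|p|\le1/\tau$, gives
$$W\le\frac4{3\beta}(S+M).\tag{14}$$

*Bounding $S$.* We have $|d_k|\ge G_k|p|/(|p|+\mu_k)$. By (11), this gives $\varrho G_k\le\frac43\varrho_0|d_k|$, and hence
$$\varrho S\le\varrho_0M/3.\tag{15}$$

Combining (13)–(15) and using $\beta\le1$,
$$\delta(D+M)\le\frac\varrho\beta\Big(D+\frac83M+\frac{11}3S\Big)\le\frac{\varrho_0}\beta\Big(D+\frac{35}9M\Big)=\delta\Big(\frac14D+\frac{35}{36}M\Big).$$
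So $D=M=0$. Since the graph is connected, $D=0$ makes $x$ constant. If $p\ne0$, then $M=0$ forces this constant to vanish, so $X=0$. If $p=0$, then $X$ is a multiple of $X^\star$.

Hence zero is the only eigenvalue in the closed right half-plane, and its eigenspace is $\mathbb CX^\star$.

### 3.3 The conserved quantity

Define
$$J_0(X)=\sum_kU_k\Big(C_ku_k+\frac{g_k}{m_k}\xi_k\Big)-\sum_e(\nabla_eU)\,\mathsf C_e(j\omega_0-\mathsf A_e)^{-1}w_e.$$
Along (7), the definition of $I_k$ and (2) give
$$\frac{d}{dt}J_0=\sum_kU_k(\sigma_ku_k-I_k)+\sum_e(\nabla_eU)(i_e-y_e^0\nabla_eu)=0.$$

Put
$$\nu_k=e^{j\kappa}J_0(B_k)=\frac{G_kV_k^2}{\mu_k}e^{2j(\theta_k-\hat\theta_k)}.$$
Then $e^{j\kappa}J_0(X^\star)=\sum_k\nu_k+R$, where
$$R=e^{j\kappa}\Big(\sum_kC_kU_k^2+\sum_ey_e'(j\omega_0)(\nabla_eU)^2\Big).$$
By (1), $|y_e'(j\omega_0)|\le\tau|y_e^0|$. By (1) and (2) with $\phi=\bar U$,
$$\beta\sum_e|y_e^0||\nabla_eU|^2\le\sum_k|\sigma_k|V_k^2.$$
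Using (11) and (5), we obtain
$$|R|\le\frac\tau\beta\sum_kc_kV_k^2\le\frac{\delta^2}{48}\sum_k|\nu_k|.$$

The arguments of any two $\nu_k$ differ by at most $4E\le\pi/2-\gamma$. Therefore
$$\operatorname{Re}\frac{J_0(X^\star)}{J_0(B_k)}\ge\Big(\sin\gamma-\frac{\delta^2}{48}\Big)\frac{\sum_{l\in\mathcal S}|\nu_l|}{|\nu_k|}>0.$$
In particular $J_0(X^\star)\ne0$, so $X^\star$ is not in the range of $A$. Thus zero is algebraically simple. The functional $J=J_0/J_0(X^\star)$ has $\operatorname{Re}J(B_k)>0$. This proves Proposition 4. ∎

## 4. The nonlinear system

This section uses only the conclusions of Proposition 4. Monotone gain adaptation is a classical device [16, 17]. Here it makes the nonlinearity a square-integrable perturbation of $A$, which gives a dichotomy of Hartman–Wintner type [18].

From now on put $x_k=x_k(X)=\xi_k/U_k$, $h_k=h(|x_k|)$ and $\epsilon_k=h_k/b_k$. The closed loop is
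$$\dot X=AX+F,\qquad F=\sum_k\epsilon_kx_kB_k,\qquad\dot b_k=\lambda_kh_k^2.\tag{16}$$
The vector field is smooth, $|h_k|\le1$, and $b_k$ is nondecreasing. So solutions exist for all $t\ge0$.

Write $X=zX^\star+Y$ with $z=J(X)$ and $Y\in\ker J$, and put $\pi_k=J(B_k)$. Since $A$ is Hurwitz on $\ker J$, there are a Hermitian norm and $a>0$ with
$$\operatorname{Re}\langle Y,AY\rangle\le-2a|Y|^2.$$
Rescale this norm so that $|x_k(Y)|\le\frac{\operatorname{Re}\pi_k}{4|\pi_k|}|Y|$ for all $k$, and put $|X|=|z|+|Y|$. The letter $L$ denotes constants that depend on the system but not on the initial state.

For $z\ne0$, let $r=\ln|z|$ and $v=Y/z$. Then $\mathcal T=\{r=0,\ v=0\}$, and
$$\dot r=\sum_k\rho_k\epsilon_k,\qquad\dot v=Av+\frac{F-J(F)(X^\star+v)}z,\tag{17}$$
where $\rho_k=\operatorname{Re}(\pi_kx_k/z)$. Note that $x_k/z=1+x_k(v)$. On the cone $\mathcal C=\{z\ne0,\ |v|\le2\}$, our scaling therefore gives
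$$0<\underline\rho\le\rho_k\le L,\qquad\big|\ln|x_k|-r\big|\le|v|,\qquad|\dot v-Av|\le L|\epsilon|,\tag{18}$$
with $\underline\rho=\frac12\min_k\operatorname{Re}\pi_k$.

### 4.1 Proof of Theorem 1

Along every solution,
$$\int_0^\infty\epsilon_k^2\,dt=\frac1{\lambda_k}\int_0^\infty\frac{\dot b_k}{b_k^2}\,dt\le\frac1{\lambda_kb_k(0)}.\tag{19}$$

**Step 1: every solution either eventually stays in $\mathcal C$ or satisfies $X(t)=O(e^{-at})$.**

Fix a small $\eta>0$. By (19), there is $T$ with $\int_t^{t+1}|\epsilon|\le\eta$ for all $t\ge T$.

Suppose $|Y(t_0)|<|z(t_0)|$ for some $t_0\ge T$. As long as the solution remains in $\mathcal C$, (18) gives
$$|v(t)|\le1+L\int_{t_0}^te^{-2a(t-t')}|\epsilon(t')|\,dt'\le1+\frac{L\eta}{1-e^{-2a}}<2.$$
Also $\dot r$ is bounded there, so $z$ cannot reach zero. The solution stays in $\mathcal C$.

Otherwise $|z|\le|Y|$ for all $t\ge T$. Then $\frac12\frac d{dt}|Y|^2\le(-2a+L|\epsilon|)|Y|^2$. If $L\eta\le a$, this gives $X(t)=O(e^{-at})$.

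**Step 2: the second alternative occurs only on a null set.**

Let $\Omega$ be the closed set of initial states with all $b_k(0)\ge1/\eta$ and $|X(t)|\le\eta e^{-at}$ for all $t\ge0$. If $X(t)=O(e^{-at})$, then $h_k\to1$ and $b_k\to\infty$. Such a solution lies in $\Omega$ at some integer time. The time-$t$ maps of the flow are diffeomorphisms onto their images, so it suffices to show that $\Omega$ is null.

Take two solutions starting in $\Omega$ with the same $Y(0)$ and $b(0)$. Denote their differences by $\Delta$, and put
$$H=\sup_{t\ge0}e^{at}|\Delta X(t)|<\infty.$$
Since $|\Delta\dot b|\le L|\Delta X|$, we have $|\Delta b|\le LH$. Since $b_k\ge1/\eta$,
$$|\Delta F|\le L\eta|\Delta X|+L\eta^3e^{-at}|\Delta b|\le L\eta He^{-at}.$$
Because $\Delta z\to0$ and $\Delta Y(0)=0$,
$$\Delta z(t)=-\int_t^\infty J(\Delta F)\,dt',\qquad\Delta Y(t)=\int_0^te^{A(t-t')}\big(\Delta F-J(\Delta F)X^\star\big)\,dt'.$$
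These formulas give $H\le L\eta H$, with $L$ independent of $\eta\le1$. For small $\eta$ it follows that $H=0$.

Thus $\Omega$ contains at most one value of $z$ for each $(Y,b)$. By Fubini's theorem it is null.

**Step 3: solutions that stay in $\mathcal C$ converge to $\mathcal T$.**

Note that $h(e^r)=-\tanh^nr$. For $0<\vartheta\le1$ define
$$\mathcal V_\vartheta=\int_0^r\tanh^n(r')\,dr'+\vartheta|v|^2.$$
This function of $(r,v)$ is nonnegative and proper, and vanishes only at $(0,0)$. By (17), (18) and $h_k=b_k\epsilon_k$,
$$\dot{\mathcal V}_\vartheta\le-\sum_k\rho_kb_k\epsilon_k^2+\sum_k\rho_k\big(h_k-h(|z|)\big)\epsilon_k-4a\vartheta|v|^2+L\vartheta|v||\epsilon|.$$
Consider a point of $\mathcal C$ where
$$|h_k-h(|z|)|\le\vartheta|v|\quad\text{for all }k.\tag{20}$$
There, Young's inequality gives
$$\dot{\mathcal V}_\vartheta\le-\underline\rho\sum_kb_k\epsilon_k^2-2a\vartheta|v|^2+L_1\vartheta|\epsilon|^2,\tag{21}$$
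with $L_1$ independent of $\vartheta$ and $b$.

The function $\tanh^n$ is 1-Lipschitz for $n=1,3$. By (18), condition (20) therefore holds throughout $\mathcal C$ with $\vartheta=1$.

By (19), the last term of (21) is integrable. Hence $\mathcal V_1$ has a finite limit, $\int_{t_0}^\infty|v|^2\,dt<\infty$, and
$$\frac1{\lambda_k}\ln\frac{b_k(\infty)}{b_k(t_0)}=\int_{t_0}^\infty b_k\epsilon_k^2\,dt<\infty.$$
So each $b_k$ is bounded, which means $\int_0^\infty h_k^2\,dt<\infty$.

Along some sequence of times tending to infinity, $v$ and all $h_k$ therefore tend to zero. By (20), so does $r$. The limit of $\mathcal V_1$ is thus zero, and $\operatorname{dist}(X,\mathcal T)\to0$. Equation (16) then gives $\dot X\to0$ in the rotating frame, which proves the frequency statement.

**Step 4: stability for $n=3$.**

Suppose all $b_k(0)\ge\underline b>0$. Choose $\vartheta\in(0,1]$ with $L_1\vartheta\le\underline\rho\,\underline b$. The derivative of $\tanh^3$ vanishes at zero, so (20) holds in a neighbourhood of $\mathcal T$. There, (21) gives $\dot{\mathcal V}_\vartheta\le0$. Small sublevel sets of $\mathcal V_\vartheta$ are thus forward invariant, and they form a neighbourhood basis of $\mathcal T$. ∎

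### 4.2 Proof of Theorem 3

Now $b$ is constant, and we replace $F$ by $F+A'X$.

Steps 1 and 2 apply with $|\epsilon|+\|A'\|$ in place of $|\epsilon|$, and with $\Delta b=0$. The smallness they require holds for all time when $B$ is large and $A'$ is small. So almost every solution eventually stays in $\mathcal C$.

By rotation invariance, $(r,v)$ obeys a smooth autonomous equation on $\mathcal C$. The term $A'X$ changes this vector field by $O(\|A'\|)$ in the $C^1$ norm. Take $B\ge2L_1/\underline\rho$. Then (21) and $\tanh^2r\le2h_k^2+2|v|^2$ give
$$\dot{\mathcal V}_1\le-c\,(\tanh^2r+|v|^2)+L\|A'\|,\tag{22}$$
where $c>0$ depends on $b$.

For $A'=0$, the equilibrium $(0,0)$ is therefore exponentially stable, so its Jacobian is Hurwitz. For small $A'$, the implicit function theorem gives a nearby equilibrium $(\tilde r,\tilde v)$. A quadratic Lyapunov function for the unperturbed Jacobian shows that it attracts, exponentially, a neighbourhood of $(0,0)$ that does not depend on $A'$. By (22), every solution staying in $\mathcal C$ enters that neighbourhood when $A'$ is small enough.

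Finally, $\dot z/z$ is a smooth function of $(r,v)$. At $(\tilde r,\tilde v)$ it equals a purely imaginary number $j\varpi$. Hence $ze^{-j\varpi t}$ converges exponentially. Take $\omega=\omega_0+\varpi$ and $\tilde X=e^{\tilde r}(X^\star+\tilde v)$. ∎

## 5. Proof of Theorem 2

The positive statement is Proposition 4. For the negative statement, suppose that $2\Theta+2E+K>\pi/2$ and that a linear protocol synchronizes all the trees described in the theorem. We work in the stationary frame.

**Step 1: each source must reproduce its set-point admittance.**

Consider local data that occur at two sources of a synchronized network. Write the assigned system as
$$\dot w=\mathsf Aw+\mathsf BI,\qquad u=\mathsf Cw+\mathsf DI,$$
with transfer function $T(s)$. We claim that $a(s)=-1/T(s)$ is analytic at $j\omega_0$, with
$$a(j\omega_0)=-\sigma.\tag{23}$$

In the synchronous eigenvector, $u\ne0$, $I=\sigma u$ and $(j\omega_0-\mathsf A)w=\mathsf BI$. If $j\omega_0$ is not an eigenvalue of $\mathsf A$, then $T(j\omega_0)\sigma=1$, and (23) follows.

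Suppose $j\omega_0$ is an eigenvalue of $\mathsf A$. It must be controllable and observable. Otherwise the two copies of the system would give two independent left or right eigenvectors of the closed loop. So $j\omega_0$ is a pole of $T$. Multiplying $(j\omega_0-\mathsf A)w=\mathsf BI$ by a left eigenvector of $\mathsf A$ gives $I=0$, so $\sigma=0$. Again (23) holds.

Let $a_0$ be the function belonging to the data $(0,1,0)$. Applying (23) to two such sources joined by a line gives $a_0(j\omega_0)=0$. Fix an RL admittance $y_0$ with line angle $\kappa$. Then
$$q(s):=\frac{y_0(s)a_0(s)}{y_0(s)+a_0(s)}=c_0p^d+O(p^{d+1}),\qquad p=s-j\omega_0,$$
for some $c_0\ne0$ and integer $d\ge1$.

**Step 2: the test network.**

Take a path with buses $1,2,2',1'$. Its two outer lines have admittance $y_1$, and its middle line has admittance $y_2$. Attach $N$ leaves to each of $1$ and $1'$ by lines $y_0$. All voltage magnitudes are 1. For a parameter $t\in(-1,1)$, choose:

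- $\theta=-tE$ and $\hat\theta=0$ at $1$, $1'$ and the leaves;
- $\theta=t\Theta$ and $\hat\theta=t(\Theta-E)$ at $2$ and $2'$;
- line angles $\kappa$ for $y_1$ and $\kappa-tK$ for $y_2$.

Condition (3) holds. When $E=\Theta$ all estimates are zero, so the case without angle information is included.

Put $\zeta=U_2/U_1=e^{jt(\Theta+E)}$. The leaves have $\sigma=0$, and
$$\sigma_1=y_1^0(1-\zeta),\qquad\sigma_2=y_1^0(1-\zeta^{-1}).$$
These data do not depend on $N$. Each occurs at two sources, so the corresponding functions $a_1,a_2$ satisfy (23).

**Step 3: an unstable mode.**

For $s\ne j\omega_0$ close to $j\omega_0$, we seek a mode with opposite voltages on the two halves of the tree. Set
$$u_1=1,\qquad u_{\rm leaf}=\frac{y_0}{y_0+a_0},\qquad u_2=\frac{y_1}{y_1+a_2+2y_2}.$$
Each source imposes $I=-a(s)u$. Kirchhoff's law then holds at the leaves and at bus 2. At bus 1 it reads
$$Nq(s)+f(s)=0,\qquad f=a_1+y_1-\frac{y_1^2}{y_1+a_2+2y_2}.\tag{24}$$
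Such an $s$ is not an eigenvalue of any individual source or branch, so these voltages and currents determine consistent internal states. Every such root of (24) is therefore a closed-loop eigenvalue.

If $|y_1^0|>2|y_2^0|$, then $f$ is analytic at $j\omega_0$, and (23) gives
$$f(j\omega_0)=\frac{2y_2^0\zeta^2}{1+2\zeta y_2^0/y_1^0}.$$
The argument of the numerator is $-\kappa+t(2\Theta+2E+K)$. As $t$ ranges over $(-1,1)$, it sweeps an interval of length greater than $\pi$. We can therefore choose $t$, and then $|y_1^0|$ large, so that
$$\operatorname{Re}\big(-f(j\omega_0)/c_0\big)>0.$$

Now put $p=N^{-1/d}\chi$ and let $N\to\infty$. The left side of (24) converges, locally uniformly in $\chi$, to $c_0\chi^d+f(j\omega_0)$. This polynomial has a root with positive real part, namely the principal $d$th root of $-f(j\omega_0)/c_0$.

By Hurwitz's theorem, (24) has a root with $\operatorname{Re}s>0$ for all large $N$. This contradicts synchronization. ∎

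## 6. Extensions and limits

**Other source models.** For the controllable voltage sources of [3], which measure $I_k$, implement $\dot u_k=(\iota_k-I_k)/C_k$ with any virtual capacitance $C_k>0$. The theorems apply unchanged.

For a converter with a known LC filter, the derivative of the reference current in (6) is computable from local currents, voltages and controller states. The bridge voltage can then make the current error obey an autonomous stable linear equation. This adds a stable triangular block to $A$ and leaves each $J(B_k)$ unchanged. Section 4 applies, so Theorem 1 holds for this full-order model.

**Master–slave operation.** Suppose, as in [1], that some buses are held at $U_ke^{j\omega_0t}$. Then convergence holds from every initial state.

To see this, apply Section 3.2 with $u=0$ at those buses. All test vectors used there vanish at those buses, and $D=0$ now forces $x=0$. So $A$ is Hurwitz. In a suitable norm, the rotating-frame error $Z=X-X^\star$ satisfies
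$$\tfrac d{dt}|Z|^2\le(-a+L|\epsilon|^2)|Z|^2+L|\epsilon|^2.$$
By (19) and Gronwall's inequality, $Z\to0$.

**Limits.**

- The model is balanced, with linear passive loads and no current limits.
- The constants in (5) are conservative, and no network-independent convergence rate is claimed.
- Under persistent mismatch the adaptive variables $b_k$ can drift. Theorem 3 treats mismatch with frozen gains, and its thresholds depend on the network.
- Theorem 2 does not decide the equality case in (4). It also leaves open whether nonlinear or time-varying protocols can exceed the budget.
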